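\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\begin{document}
\title{Independent self-stresses: a short proof of the Maxwell-independence rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No combinatorial formula is known for the rank of the $3$-dimensional generic rigidity matroid of a graph. Cheng and Sitharam proved that this rank is at most the size of any maximal \emph{Maxwell-independent}, or $(3,6)$-sparse, set of edges. We give a short, self-contained proof. Complete each maximal tight vertex set to a clique. A linear dependence among the self-stress spaces of these cliques would produce a subgraph of minimum degree at least $7$ inside the sparse graph. So there is no such dependence, and the bound follows by comparing dimensions.

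With two further lemmas, the same plan gives the bound in every dimension $d$. This was conjectured by Cheng and Sitharam, and proved for $d\le 11$ by Guler and Jackson.
\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding from the combinatorics of a graph whether its generic bar-joint frameworks in $\R^3$ are rigid is an old unsolved problem. It asks for the rank of the following matrix.

Let $G=(V,E)$ be a finite simple graph. Fix positions $p:V\to\R^d$ that are \emph{generic}, meaning that their coordinates are algebraically independent over $\mathbb{Q}$. For $X\subseteq V$, write $K(X)$ for the set of all pairs of vertices of $X$. To each pair $uv\in K(V)$ associate a row with $d$ columns per vertex, holding $p(u)-p(v)$ at $u$, $p(v)-p(u)$ at $v$, and zeros elsewhere. For $F\subseteq K(V)$, let $\rank_d(F)$ be the rank of the rows of $F$. The rows of $E$ form the \emph{rigidity matrix} of $G$. They define its \emph{generic rigidity matroid}, whose rank is $\rank_d(G)=\rank_d(E)$.

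Infinitesimal translations and rotations lie in the kernel of the rigidity matrix. This gives Maxwell's bound \cite{Maxwell,GSS}, the only result from rigidity theory that we use:
\begin{equation}\label{eq:maxwell}
\rank_d(K(X))\le d|X|-\binom{d+1}{2}\qquad\text{whenever } |X|\ge d.
\end{equation}
Following \cite{CS}, call $M\subseteq E$ \emph{Maxwell-independent} in $d$ dimensions if every $X\subseteq V$ with $|X|\ge d$ induces at most $d|X|-\binom{d+1}{2}$ edges of $M$. Call it \emph{maximal} if no further edge of $G$ can be added while keeping this property.

For $d=2$, the Maxwell-independent sets are exactly the independent sets of the matroid \cite{Laman}, so all maximal ones have size $\rank_2(G)$. For $d=3$ their sizes can differ. Take two copies of $K_5$ with one common edge. Deleting that edge leaves a maximal Maxwell-independent set of size $18$. Deleting instead one other edge from each copy leaves one of size $17$. In 2008 Jord\'an asked the following (see \cite{CS}).

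\medskip
\emph{Question ($\star$):} Is $\rank_3(G)$ a lower bound on the size of every maximal Maxwell-independent set of $G$?
\medskip

Cheng and Sitharam \cite{CS} showed that it is, and conjectured the same for all $d$. Jackson extended their theorem to $d\le5$, and Guler and Jackson \cite{GJ} to $d\le 11$. These proofs use an inclusion-exclusion count and averaging to find a tight component that shares few edges with the others. They then run an induction or a minimal counterexample argument on it.

Section \ref{sec:main} contains a complete proof of the Cheng--Sitharam theorem (Theorem \ref{thm:main}) with neither of these steps. Their place is taken by the equilibrium condition at a single vertex. In Section \ref{sec:further} we compare this with earlier work and prove the bound for all $d$ (Theorem \ref{thm:alld}). Section \ref{sec:open} lists open problems.

\section{Main Result and Proof}\label{sec:main}

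Throughout this section $d=3$, and we write $\rank$ for $\rank_3$.

\begin{thm}[Cheng and Sitharam]\label{thm:main}
If $M$ is a maximal Maxwell-independent set of edges of a graph $G=(V,E)$, then $|M|\ge\rank(G)$.
\end{thm}

We need two standard notions.

\begin{dfn}\label{dfn:component}
For $X\subseteq V$ let $i(X)=|M\cap K(X)|$. The set $X$ is \emph{tight} if $|X|\ge3$ and $i(X)=3|X|-6$. A \emph{component} is an inclusion-maximal tight set. We denote the components by $X_1,\dots,X_m$.
\end{dfn}

\begin{dfn}\label{dfn:stress}
A \emph{self-stress} on $F\subseteq K(V)$ is a linear dependence among the rows of $F$. That is, it is a function $\omega:K(V)\to\R$ that vanishes outside $F$ and satisfies
\begin{equation}\label{eq:equilibrium}
\sum_{u\ne v}\omega(uv)\bigl(p(u)-p(v)\bigr)=0\qquad\text{for every }v\in V.
\end{equation}
The self-stresses on $F$ form a vector space $S(F)$ of dimension $|F|-\rank(F)$. We put $S_j=S(K(X_j))$.
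\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F=M\cup K(X_1)\cup\dots\cup K(X_m)$. Adding an edge of $E\setminus M$ to $M$ violates the count on some vertex set. That set is tight and contains both ends of the edge. Hence $E\subseteq F$.

By \eqref{eq:maxwell} and the tightness of $X_j$,
\[
\dim S_j\ \ge\ |K(X_j)|-(3|X_j|-6)\ =\ |K(X_j)\setminus M|.
\]
Each $S_j$ is a subspace of $S(F)$, and by Lemma \ref{lem:direct} below their sum is direct. So $\dim S(F)\ge\sum_j|K(X_j)\setminus M|\ge|F|-|M|$, and
\[
\rank(G)\ \le\ \rank(F)\ =\ |F|-\dim S(F)\ \le\ |M|.\qedhere
\]
\end{proof}

It remains to prove the lemma. We first reprove an elementary fact about components that also appears in \cite{CS,GJ}.

\begin{prop}\label{prop:thin}
Distinct components $X$ and $Y$ have at most two common vertices. If they have two, these are joined by an edge of $M$.
\end{prop}

\begin{proof}
By maximality, $X\cup Y$ is not tight, so $i(X\cup Y)\le3|X\cup Y|-7$. Therefore
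\[
i(X\cap Y)\ \ge\ i(X)+i(Y)-i(X\cup Y)\ \ge\ 3|X\cap Y|-5.
\]
For $|X\cap Y|\ge3$ this contradicts Maxwell-independence. For $|X\cap Y|=2$ it gives the edge.
\end{proof}

\begin{lem}\label{lem:direct}
If $\omega_j\in S_j$ for all $j$ and $\omega_1+\dots+\omega_m=0$, then every $\omega_j$ is zero.
\end{lem}

\begin{proof}
Suppose not. Let $H$ be the graph, without isolated vertices, whose edges are the pairs on which some $\omega_j$ is nonzero. Take any edge $e$ of $H$ and either end $v$ of $e$. Since the sum vanishes on $e$, two of the self-stresses, say $\omega_j$ and $\omega_k$, are nonzero on $e$. By Proposition \ref{prop:thin}, $e$ belongs to $M$ and is the only pair common to $K(X_j)$ and $K(X_k)$.

Any three or fewer of the vectors $p(u)-p(v)$, $u\neq v$, are linearly independent. So by \eqref{eq:equilibrium}, each of $\omega_j$ and $\omega_k$ is nonzero on at least four pairs containing $v$. Hence $v$ has degree at least $4+4-1=7$ in $H$.

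Thus all edges of $H$ lie in $M$, and there are at least $\frac72|V(H)|$ of them. This contradicts Maxwell-independence.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Further Upper Bounds Using Self-Stresses}\label{sec:further}

\subsection{Relation to Known Proofs and Bounds}

Covering $G$ by the components of $M$ is the idea of Cheng and Sitharam \cite{CS}, and Section \ref{sec:main} keeps it. They go on to show that, in every subfamily of components, the average number of shared edges per component is below $4$. From this they obtain an elimination order and build compatible bases of the components along it. This yields an inclusion-exclusion bound on $\rank_3(M)$, which they then transfer to $G$. Guler and Jackson \cite{GJ} combine a similar averaging argument with a minimal counterexample and a lower bound on the size of non-rigid circuits. Lemma \ref{lem:direct} replaces this machinery. Its one geometric ingredient, that a self-stress uses either none or at least four of the pairs at a vertex, is well known.

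Rank bounds from families of sets that pairwise share at most two vertices have been proved under various hypotheses. Jackson and Jord\'an \cite{JJ} treat independent covers, and Clinch, Jackson and Tanigawa \cite{CJT} treat shellable and degenerate covers. Recently Jackson, Jord\'an and Vill\'anyi \cite{JJV} showed that the value in Dress's conjectured rank formula is an upper bound. Their argument also works at one vertex at a time, but it relies on coning and on the rank formula in the plane.

\subsection{The Rank Bound in Every Dimension}

The degree count of Lemma \ref{lem:direct} is too weak for large $d$, but its conclusion remains true. This gives Conjecture 1 of \cite{CS}, which is restated in the closing remarks of \cite{GJ}. We know of no earlier proof for $d\ge12$.

\begin{thm}\label{thm:alld}
Let $d\ge1$. If $M$ is a maximal Maxwell-independent set of edges of $G$ in $d$ dimensions, then $|M|\ge\rank_d(G)$.
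\end{thm}

Put $D=\binom{d+1}{2}$. Now call $X$ tight if $|X|\ge d$ and $i(X)=d|X|-D$, and let $\X$ be the family of components, that is, of maximal tight sets. Self-stresses are defined as before, with $p$ generic in $\R^d$. For $X\in\X$ let
\[
L_X=\Bigl\{\lambda\in\R^V:\ \lambda\text{ vanishes outside }X,\ \ \sum_{u\in V}\lambda(u)p(u)=0\Bigr\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:alld}]
Suppose that $\omega_X\in S(K(X))$ for $X\in\X$ and that $\sum_X\omega_X=0$. Fix a vertex $v$, and set
\[
\lambda_X(u)=\omega_X(uv)\quad(u\ne v),\qquad \lambda_X(v)=-\sum_{u\ne v}\omega_X(uv).
\]
Then $\lambda_X\in L_X$ by \eqref{eq:equilibrium}; note that $\lambda_X=0$ if $v\notin X$. Also $\sum_X\lambda_X=0$. By Lemma \ref{lem:generic} below, every $\lambda_X$ is zero. Since $v$ was arbitrary, every $\omega_X$ is zero. So the sum of the spaces $S(K(X))$ is direct.

Let $F=M\cup\bigcup_XK(X)$. As in the proof of Theorem \ref{thm:main}, maximality gives $E\subseteq F$, and \eqref{eq:maxwell} gives $\dim S(K(X))\ge|K(X)\setminus M|$. Hence $\dim S(F)\ge|F|-|M|$, and $\rank_d(G)\le|F|-\dim S(F)\le|M|$.
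\end{proof}

For a nonempty subfamily $\F\subseteq\X$, write $n=|\F|$ and $U=\bigcup\F$. Let $n_v$ and $n_{uv}$ be the numbers of members of $\F$ that contain the vertex $v$ and the pair $uv$, respectively. Define
\[
a(\F)=\sum_{v\in U}(n_v-1)=\sum_{X\in\F}|X|-|U|,\qquad \varepsilon(\F)=a(\F)-d(n-1).
\]
The next lemma is a slightly weaker form of an inequality of Guler and Jackson \cite[Lemma 2.3(c)]{GJ}. Our proof shortens theirs. The device of summing over the subfamilies through a vertex comes from \cite{CS,GJ}.

\begin{lem}\label{lem:count}
Every nonempty $\F\subseteq\X$ satisfies $\varepsilon(\F)\le0$.
\end{lem}

\begin{proof}
Distinct components $X,Y$ share at most $d-1$ vertices. Otherwise $i(X\cup Y)\ge i(X)+i(Y)-i(X\cap Y)\ge d|X\cup Y|-D$, and $X\cup Y$ would be tight.

Let $\F$ be a minimal counterexample, and write $a=a(\F)$. A single set has $\varepsilon=0$, so $n\ge2$. Let $b$ be the sum of $n_{uv}-1$ over all pairs with $n_{uv}\ge1$. Then $\sum_{X\in\F}i(X)\le i(U)+b$. Since each $X$ is tight and $i(U)\le d|U|-D$, we get
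\[
b\ \ge\ da-D(n-1).
\]
For $v\in U$, let $\F_v$ consist of the members of $\F$ that contain $v$. By definition,
\[
\varepsilon(\F_v)=\sum_{u\ne v,\ n_{uv}\ge1}(n_{uv}-1)-(d-1)(n_v-1).
\]
Summing over $v$ gives
\[
\sum_{v\in U}\varepsilon(\F_v)=2b-(d-1)a\ \ge\ (d+1)a-d(d+1)(n-1)=(d+1)\,\varepsilon(\F).
\]
By minimality, $\varepsilon(\F_v)\le0$ unless $\F_v=\F$, and $\F_v=\F$ holds for at most $d-1$ vertices. So the left side is at most $(d-1)\varepsilon(\F)$, which contradicts $\varepsilon(\F)>0$.
\end{proof}

The passage from this count to linear independence is a form of Whiteley's theorem on liftings of generic pictures \cite{Whiteley}; see also Athanasiadis \cite{Ath}. We prove it directly by counting parameters.

\begin{lem}\label{lem:generic}
The sum of the spaces $L_X$, $X\in\X$, is direct.
\end{lem}

\begin{proof}
Suppose not. Choose a minimal nonempty $\F\subseteq\X$ that carries nonzero vectors $\lambda_X\in L_X$, $X\in\F$, with sum zero. Let $\Lambda$ be the $n\times|U|$ matrix with these rows. If $\sum_Xc_X\lambda_X=0$ and $Y\in\F$, then $\sum_X(c_X-c_Y)\lambda_X=0$ is a relation on a proper subfamily. By minimality all $c_X$ are equal. Hence $\Lambda$ has rank $n-1$.

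Column $v$ of $\Lambda$ sums to zero and vanishes outside the $n_v$ rows with $v\in X$. So it is determined by $n_v-1$ of its entries. Thus there are $a(\F)$ entries of $\Lambda$ of which all others are integer combinations. One of them is nonzero, and we scale $\Lambda$ to make it $1$. The field $\mathbb{K}$ generated by the entries of $\Lambda$ then has transcendence degree at most $a(\F)-1$ over $\mathbb{Q}$.

Each of the $d$ coordinate vectors of $p|_U$ lies in the kernel of $\Lambda$. So $n-1$ of its entries are $\mathbb{K}$-linear combinations of the other $|U|-(n-1)$. As the $d|U|$ coordinates of $p|_U$ are algebraically independent,
\[
d|U|\ \le\ a(\F)-1+d\bigl(|U|-(n-1)\bigr).
\]
This says $\varepsilon(\F)\ge1$, contrary to Lemma \ref{lem:count}.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection{Abstract Rigidity Matroids}
Lemma \ref{lem:generic} uses generic coordinates in $\R^d$, whereas Lemma \ref{lem:count} is purely combinatorial. Does Theorem \ref{thm:alld} hold, for every $d$, in all abstract $d$-rigidity matroids in the sense of \cite{GSS}?

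\subsection{Algorithms for the Best Bound}
Theorem \ref{thm:alld} is strongest when $M$ is as small as possible. The question from \cite{CS,GJ}, whether a maximal Maxwell-independent set of minimum size can be found efficiently, is not addressed by our argument.

\end{document}
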